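# Quantum minors and the equality of stated ${\rm SL}_n$-skein algebras with quantum cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak S$ be a pb surface without interior punctures and with at least two punctures on each component. Cao, Huang and Wang proved that stated essential arcs are cluster variables, so that the stated ${\rm SL}_n$-skein algebra $\mathscr S_\omega(\mathfrak S)$ lies in a quantum cluster algebra $\mathscr A_\omega(\mathfrak S)$. We give a short proof that computes no mutated quiver and applies to every quantum minor of an essential arc. We then deduce
$$\mathscr S_\omega(\mathfrak S)=\mathscr A_\omega(\mathfrak S)=\mathscr U_\omega(\mathfrak S)$$
for all $n$, by lifting from the classical limit. This contains their equalities for $n=2$ and for localized skein algebras of polygons, and proves their conjecture. The equality for projected skein algebras follows.

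## 1. Introduction

We fix $n\ge2$ and write $t=\omega^{1/2}$, $R=\mathbb Z[t^{\pm1}]$ and $q=t^{2n^2}$. The notation $x\doteq y$ means that $x=\pm t^my$ for some $m\in\mathbb Z$. For a state $s\in[1,n]$, put $\bar s=n+1-s$.

### 1.1. Skein algebras and quantum cluster algebras

Lê and Sikora [LS] introduced the stated ${\rm SL}_n$-skein algebra $\mathscr S_\omega(\mathfrak S)$ of a punctured bordered (pb) surface. When there are no interior punctures, Lê and Yu [LY] embedded it in a quantum torus. They also mapped its reduced quotient $\overline{\mathscr S}_\omega(\mathfrak S)$ to a smaller torus. The image is the projected skein algebra $\widetilde{\mathscr S}_\omega(\mathfrak S)$.

Huang and Wang [HW1] showed that the smaller torus belongs to a quantum seed whose mutation class does not depend on the triangulation. This defines a quantum cluster algebra $\overline{\mathscr A}_\omega(\mathfrak S)$ and an upper algebra $\overline{\mathscr U}_\omega(\mathfrak S)$, with frozen variables inverted. They also proved $\widetilde{\mathscr S}_\omega\subset\overline{\mathscr A}_\omega$, extending work of Muller [Mu] and Ishibashi–Yuasa [IY].

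Cao, Huang and Wang [CHW] attached a seed to the larger torus, using the surface $\mathfrak S^*$ that has an extra triangle on each boundary edge. This defines $\mathscr A_\omega(\mathfrak S)\subset\mathscr U_\omega(\mathfrak S)$, with frozen variables not inverted. The superscript ${\rm fr}$ denotes localization at the frozen variables.

**From now on, $\mathfrak S$ is a generalized triangulable pb surface without interior punctures, and each of its components has at least two punctures.**

### 1.2. The inclusion of the skein algebra into the quantum cluster algebra

An embedded oriented arc is *essential* if it joins two different boundary edges. Its $n^2$ stated versions form a quantum matrix. The following is the main theorem of [CHW], their Theorem 1.1, extended from entries to minors.

**Theorem 1.1** (Theorem 4.4). *Every quantum minor of size $1,\dots,n-1$ of an essential arc is a cluster variable of $\mathscr A_\omega(\mathfrak S)$. In particular, so is every stated essential arc. We have*
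$$\mathscr S_\omega(\mathfrak S)\subset\mathscr A_\omega(\mathfrak S)\subset\mathscr U_\omega(\mathfrak S),$$
*and the following diagram of [CHW] commutes:*
$$\begin{array}{ccccc}
\mathscr S_\omega(\mathfrak S)&&\xrightarrow{\quad\iota_*\quad}&&\widetilde{\mathscr S}_\omega(\mathfrak S^*)\\
\downarrow&&&&\downarrow\\
\mathscr A_\omega(\mathfrak S)&\hookrightarrow&\mathscr A^{\rm qc}_\omega(\mathfrak S^*)&\xrightarrow{\ \sim\ }&\overline{\mathscr A}_\omega(\mathfrak S^*).
\end{array}\tag{1.1}$$

The proof in [CHW] starts from the explicit mutation formulas for arcs in [HW1]. It then follows the frozen factors through those mutations and through flips, by induction. We use neither the formulas nor the inductions. Three observations replace them.

1. The frozen factors are dictated by a grading (Lemma 4.1).
2. In the quadrilateral around an essential arc, the cluster consists of the chamber minors of a double wiring diagram (Lemma 4.3).
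3. Each local move of such a diagram is a mutation, because commutation relations and weights leave only one possibility for the exchange monomials (Proposition 3.2).

### 1.3. The equality of skein algebras and quantum cluster algebras

**Theorem 1.2** (Theorem 5.3 and Corollary 5.4). *For every $n\geq 2$, the following hold.*

(a) *$\mathscr S_\omega(\mathfrak S)=\mathscr A_\omega(\mathfrak S)=\mathscr U_\omega(\mathfrak S)$ and $\mathscr S^{\rm fr}_\omega(\mathfrak S)=\mathscr A^{\rm fr}_\omega(\mathfrak S)=\mathscr U^{\rm fr}_\omega(\mathfrak S)$.*

(b) *If $\mathfrak S$ is triangulable, then $\widetilde{\mathscr S}_\omega(\mathfrak S)=\overline{\mathscr A}_\omega(\mathfrak S)=\overline{\mathscr U}_\omega(\mathfrak S)$. For a polygon, these algebras equal $\overline{\mathscr S}_\omega(\mathfrak S)$.*

This contains [CHW, Theorems 1.3 and 1.4], which treat $n=2$ and polygons. It also proves [CHW, Conjecture 1.2] and the equality conjectured in [HW1].

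At $t=1$ the skein algebra is factorial, and the classical equality follows by comparing denominators in a few clusters. Nakayama's lemma lifts the equality to $R$, provided that the initial variables have the same degree as their classical limits. That fact follows from Theorem 1.1 by taking $p$-th powers at roots of unity. No known equality $\mathscr A=\mathscr U$ is used. In (b), we take the inclusion $\widetilde{\mathscr S}_\omega\subset\overline{\mathscr A}_\omega$ from [HW1], as [CHW] does, and prove the reverse inclusion.

### 1.4. Related work

Chamber minors and their moves are due to Fomin–Zelevinsky [FZ] and Berenstein–Zelevinsky [BZ]. Qin and Yakimov [QY] proved, in all types, that the resulting quantum seeds are mutation equivalent. Proposition 3.2 is a direct proof of a type $A$ version. For the bigon, Theorem 1.2(a) is closely related to their work and to [OQY].

Passing from a quadrilateral to the group through a Wilson line appears classically in [IOS], and in quantum form in [IO]. Characterizing an exchange matrix by commutation relations and weights is an idea of Goodearl and Yakimov [GY]. Lemma 4.1 is an instance of Fraser's quasi-homomorphisms [Fr], and edge weights are used in the same way for polygons in [HW2].

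The factoriality argument in §5.1 follows [GLS1], and a localized classical equality was proved in [IOS]. Lifting from $t=1$ by finite rank appears for graded algebras in [GLS2]. The $p$-th power map on cluster variables goes back to Fock and Goncharov [FG]; see also [NTY].

## 2. Quantum seeds and quantum trace maps

This section lists the results that we import.

### 2.1. Quantum cluster algebras

Let $\mathsf s=(Q,\Pi,M)$ be a quantum seed [BZ] with vertex set $V$ and variables $A_v=M(\mathbf e_v)$. For mutable $k$, let $\mathbf b_k\in\mathbb Z^V$ be the $k$-th column of $Q$. All our seeds satisfy
$$M(\mathbf a)M(\mathbf a')=t^{n\Pi(\mathbf a,\mathbf a')}M(\mathbf a+\mathbf a'),\qquad \Pi(\mathbf b_k,\mathbf e_v)=2n\,\delta_{kv}.\tag{2.1}$$
The mutation $\mu_k$ replaces $A_k$ by
$$A_k'=M([\mathbf b_k]_+-\mathbf e_k)+M([-\mathbf b_k]_+-\mathbf e_k).\tag{2.2}$$

Let $\mathbb T(\mathsf s)$ be the quantum torus of $\mathsf s$. Let $\mathbb T^f(\mathsf s)$ be the span of the monomials whose frozen exponents are nonnegative. The algebra $\mathscr A$ is generated by all cluster variables, while $\mathscr U=\bigcap_{\mathsf s}\mathbb T^f(\mathsf s)$ and $\mathscr U^{\rm fr}=\bigcap_{\mathsf s}\mathbb T(\mathsf s)$.

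- **(C1)** $\mathscr A\subset\mathscr U$, and the same holds at $t=1$ ([BZ], [GY, Theorem 2.5]).
- **(C2)** $\mathscr U^{\rm fr}=\mathbb T(\mathsf s)\cap\bigcap_k\mathbb T(\mu_k\mathsf s)$ for any seed $\mathsf s$ [BZ, Theorem 5.1].
- **(C3)** The *reflection*, the anti-automorphism that inverts $t$ and fixes the initial variables, fixes every $M(\mathbf a)$ in every seed [BZ, §6].

The mutation rule gives three further facts. The gcd of the entries of each column $\mathbf b_k$ is invariant. If the variables are homogeneous for a grading and every $M(\mathbf b_k)$ has weight zero, then the same holds after mutation. Finally, suppose that the columns at a set $J^\circ$ of mutable vertices are supported in $J\supset J^\circ$. Restriction to $J$ then gives a *sub-seed* with mutable set $J^\circ$, and its mutations are mutations of $\mathsf s$.

### 2.2. Stated skein algebras

A puncture $p$ separates two boundary edges $b_p^-$ and $b_p^+$. Here $b_p^+$ is the edge reached by turning left around $p$. A corner arc at $p$ is *bad* if its state on $b_p^-$ is smaller than its state on $b_p^+$. The reduced algebra is the quotient by the bad arcs. We use the following facts from [LS] and [LY, §§4, 6].

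- **(K1)** A strand running along a boundary edge can be cut there. It equals a sum over $s$, with coefficients $\pm t^m$, of its two halves ending at consecutive heights with states $s$ and $\bar s$. Either height order may be used. Changing the heights of a diagram gives a linear combination of the same diagram with varying states. At $t=1$, heights do not matter.

- **(K2)** Suppose that adjacent edges of an $n$-valent vertex end side by side on a boundary edge. The web vanishes if two of their states agree. Permuting their states or heights multiplies it by some $\pm t^m$.

- **(K3)** Let $a$ be an essential arc, and let $a_{ij}$ carry state $i$ at its start and state $j$ at its end. The $a_{ij}$ satisfy the relations of $\mathcal O_q({\rm SL}_n)$. Their quantum minors $\Delta_{I,J}(a)$ are reflection invariant, and $\Delta_{I,J}(a^{-1})=\Delta_{\bar J^c,\bar I^c}(a)$ for the reversed arc. Consider the web with one source on $a$, with $|J|$ edges running forward to the states $J$ and the other edges running backward to the states $\bar I^c$. It is $\doteq\Delta_{I,J}(a)$ [LY, Lemma 4.13].

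- **(K4)** Let $\Lambda=\mathbb Z^n/\mathbb Z(1,\dots,1)$, with standard generators $\varepsilon_s$, and put $\varepsilon_I=\sum_{s\in I}\varepsilon_s$. An endpoint with state $s$ has weight $\varepsilon_s$ if the web leaves the boundary there, and $-\varepsilon_{\bar s}$ otherwise. The total weight on each boundary edge grades the skein algebra by $\Lambda$.

- **(K5)** Disjoint arcs $a_1,\dots,a_r$ form a *saturated system* if they cut $\mathfrak S$ into discs with one puncture each. For such a system, placing parallel copies of the $a_i$ in a fixed height order gives an $R$-linear isomorphism $\mathcal O_q({\rm SL}_n)^{\otimes r}\to\mathscr S_\omega(\mathfrak S)$. At $t=1$ it is an algebra isomorphism. The stated $a_i$ generate $\mathscr S_\omega(\mathfrak S)$.

### 2.3. The seeds of a triangulation

Let $v=(ijk)$ be a small vertex of a triangulation $\kappa$, so $i+j+k=n$. The web $\overline g_v$ has one source and three *legs*, consisting of $i$, $j$ and $k$ parallel edges. Each leg runs to its corner $p$ of the triangle and ends on $b_p^+$. A leg with $m$ edges has states $[n-m+1,n]$, and hence weight $\eta_m=-\varepsilon_{[1,m]}$. The elements $\eta_1,\dots,\eta_{n-1}$ form a basis of $\Lambda$. We normalize $\overline g_v$ as in [LY], so it is reflection invariant.

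Let $e$ be a boundary edge of $\mathfrak S$. The triangle attached to $e$ has a new puncture $p_e$ and two new sides, $e_2=b^-_{p_e}$ and $e_3=b^+_{p_e}$. Let $o_e$ be the other endpoint of $e_2$, so that $b^+_{o_e}=e_2$. The embedding $\iota\colon\mathfrak S\to\mathfrak S^*$ sends $e$ to $e_2$. A triangulation $\lambda$ of $\mathfrak S$ extends to a triangulation $\lambda^*$ of $\mathfrak S^*$. Let $E$ be the set of small vertices on the edges $e_2$.

**Theorem 2.1.** *Parts* (a) *and* (b) *apply to any triangulable surface without interior punctures.*

(a) [LY] *The $\overline g_v$ generate a quantum torus that contains $\widetilde{\mathscr S}_\omega$, compatibly with weights. If $v$ lies on $b_p^-$ and has $m$ edges running to $p$, then $\overline g_v$ is, up to $\doteq$, the product of the corner arcs at $p$ with states $(s,s)$, $s>n-m$. This element is invertible in $\widetilde{\mathscr S}_\omega$. For polygons, $\widetilde{\mathscr S}_\omega=\overline{\mathscr S}_\omega$.*

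(b) [HW1, Theorem 1.1] *The $\overline g_v$ and the Fock–Goncharov quiver of $\kappa$ form a quantum seed $\overline{\mathsf s}_\kappa$ satisfying (2.1). The boundary vertices are frozen. The seeds of any two triangulations are mutation equivalent.*

(c) [LY] *The map $\iota_*\colon\mathscr S_\omega(\mathfrak S)\to\widetilde{\mathscr S}_\omega(\mathfrak S^*)$ is injective. For each small vertex $v\notin E$ of $\lambda^*$, there is $A_v\in\mathscr S_\omega(\mathfrak S)$ such that $\iota_*A_v$ is the Weyl-ordered product of $\overline g_v$ with a Laurent monomial in the variables at $E$. If $v$ lies in $\mathfrak S$, then $A_v$ is the web of $v$ in $\mathfrak S$. The $A_v$ generate a quantum torus $\mathbb T\supset\mathscr S_\omega(\mathfrak S)$. This last inclusion remains injective after base change to any domain.*

The seed $\mathsf s_\lambda$ of [CHW] has the variables $A_v$. Its exchange matrix is that of $\overline{\mathsf s}_{\lambda^*}$ with $E$ deleted. We identify $\mathscr S_\omega(\mathfrak S)$ with its image under $\iota_*$.

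In $\overline{\mathsf s}_\kappa$, every $M(\mathbf b_k)$ has weight zero. Indeed, consider a vertex inside a triangle, with coordinate $i$ at some corner. Its three incoming neighbours have coordinates $i-1,i,i+1$ at that corner, and so do its three outgoing neighbours. A vertex $(i,j,0)$ on an interior edge has the neighbours $(i-1,j,1)$ and $(i,j-1,1)$ in each adjacent triangle. One is incoming and one is outgoing, and their roles are exchanged in the other triangle. So the weights cancel in both cases.

## 3. Quantum minors as cluster variables

In this section we show that a seed made of chamber minors can be mutated to contain any prescribed quantum minor.

### 3.1. Chains and chambers

A *chain* is a path in $S_n\times S_n$ from $(1,w_0)$ to $(w_0,1)$ with two kinds of steps. A *row step* of level $i$ replaces $(u,v)$ by $(us_i,v)$ and increases the length of $u$. A *column step* of level $i$ replaces $(u,v)$ by $(u,vs_i)$ and decreases the length of $v$. Thus a chain is a reduced word for $(w_0,w_0)$, or a double wiring diagram.

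The *chambers* of a chain are the pairs $(u[1,m],v[1,m])$, where $(u,v)$ lies on the chain and $1\le m<n$. A step of level $i$ changes only the chamber of size $i$, and no chamber recurs. Hence there are $n^2-1$ chambers. The *corner* chambers, those at the two ends of the path, belong to every chain. Every pair $(I,J)$ with $1\le|I|=|J|<n$ is a chamber of some chain.

Give the minor $\Delta_{I,J}$ the weight $(\varepsilon_I,\varepsilon_J)$, and let $(\cdot|\cdot)$ be the standard form on $\Lambda$. Suppose that a chamber of weight $(\gamma,\delta)$ occurs on a chain no later than one of weight $(\gamma',\delta')$. By [BZ, Theorem 10.2], their minors $x$ and $x'$ satisfy
$$x'x=q^{\pm((\gamma'|\gamma)-(\delta'|\delta))}\,xx',\tag{3.1}$$
where the sign depends only on the convention for $\mathcal O_q({\rm SL}_n)$.

By Tits' theorem, any two chains are connected by commutation moves and braid moves. Commuting two steps of different levels does not change the chambers. Every other move replaces exactly one chamber, as follows. We write $Ka$ for $K\cup\{a\}$, and $q^\bullet$ for a power of $q$.

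Commuting a row step and a column step of the same level exchanges the two minors on the left of
$$\Delta_{Ka,Lc}\Delta_{Kb,Ld}=q^\bullet\Delta_{Ka,Ld}\Delta_{Kb,Lc}+\Delta_{K,L}\Delta_{Kab,Lcd}\qquad(a<b,\ c<d).\tag{3.2}$$
A braid move of row steps exchanges the two minors on the left of
$$\Delta_{Kb,L}\Delta_{Kac,L'}=q^\bullet\Delta_{Ka,L}\Delta_{Kbc,L'}+q^\bullet\Delta_{Kc,L}\Delta_{Kab,L'}\qquad(a<b<c,\ L\subset L').\tag{3.3}$$
A braid move of column steps gives the transpose of (3.3). The minors on the right belong to distinct chambers common to both chains, or have size $0$ or $n$ and equal $1$.

For $K=\emptyset$, (3.2) is the definition of a $2\times2$ quantum minor, and (3.3) is a Laplace expansion along a repeated column. The general cases follow from the quantum Muir law [KL, Theorem 3.4]. That law allows one to adjoin the same new rows and columns to all the minors in a quadratic identity.

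### 3.2. Moves are mutations

We work in a skew-field with a reflection, together with a homomorphism from $\mathcal O_q({\rm SL}_n)$ under which the minors are reflection invariant. A quantum seed satisfying (2.1) is *adapted* to a chain if:

- its variables are the chamber minors, and its frozen variables are the corner minors;
- each column $\mathbf b_k$ is primitive and has weight zero.

The second condition is preserved by mutation.

**Lemma 3.1.** *In an adapted seed, a vector $\mathbf z$ of weight zero with $\Pi(\mathbf z,-)=0$ is zero.*

*Proof.* By (2.1), $2nz_k=\Pi(\mathbf b_k,\mathbf z)=0$ for every mutable $k$. So $\mathbf z$ is supported on the corner chambers. Its part at the start of the chain has weight $(\alpha,w_0\alpha)$ for some $\alpha$. Its part at the end therefore has weight $(-\alpha,-w_0\alpha)$.

By (3.1), $M(\mathbf z)$ commutes with a chamber minor of weight $(\gamma,\delta)$ only if
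$$2(\alpha|\gamma)-2(w_0\alpha|\delta)=0.$$
A row step fixes $\delta$ and changes $\gamma$ by a root, and the roots that occur span $\Lambda\otimes\mathbb Q$. Hence $\alpha=0$. At each end of the chain, the row weights of the corner chambers are linearly independent. So $\mathbf z=0$. ∎

**Proposition 3.2.** *If a seed is adapted to one chain, then its mutation class contains a seed adapted to every chain. In particular, every minor of size $1,\dots,n-1$ is a cluster variable.*

*Proof.* It suffices to treat one move that replaces a chamber minor $A_k$ by a new minor $y$. The vertex $k$ is mutable, since corner chambers are never replaced. By (3.2), (3.3) or its transpose,
$$y=t^cM(\mathbf p-\mathbf e_k)+t^{c'}M(\mathbf p'-\mathbf e_k).$$
Here $\mathbf p\neq\mathbf p'$ are $0/1$ vectors of equal weight, with disjoint supports that avoid $k$. Since $y$ is reflection invariant, $c=c'=0$.

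For $v\neq k$, the minors $y$ and $A_v$ lie on the new chain, so they commute up to a power of $t$. Both terms of $y$ must give that same power. Hence $\Pi(\mathbf p-\mathbf p',\mathbf e_v)=0$ for all $v\ne k$. By (2.1), Lemma 3.1 now applies to
$$2n(\mathbf p-\mathbf p')-\Pi(\mathbf p-\mathbf p',\mathbf e_k)\,\mathbf b_k,$$
so this vector vanishes. Both $\mathbf p-\mathbf p'$ and $\mathbf b_k$ are primitive, and therefore $\mathbf p-\mathbf p'=\pm\mathbf b_k$. The supports are disjoint, so $\{\mathbf p,\mathbf p'\}=\{[\mathbf b_k]_+,[-\mathbf b_k]_+\}$. Thus $y=A_k'$ by (2.2). ∎

## 4. Quantum cluster algebras associated with stated skein algebras

We now find an adapted sub-seed around each essential arc and prove Theorem 1.1.

### 4.1. A quasi-isomorphism

Let $\overline{\mathsf s}=(\overline Q,\overline\Pi,\overline M)$ be any seed of $\overline{\mathscr A}_\omega(\mathfrak S^*)$, with vertex set $\overline V$. Record the weights on the edges $e_3$ by a map
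$$w\colon\mathbb Z^{\overline V}\to\textstyle\bigoplus_e\Lambda.$$
The variables on $e_2$ have weights $\eta_1,\dots,\eta_{n-1}$ on $e_3$, and weight zero on $f_3$ for $f\ne e$. So $w$ restricts to an isomorphism on $\mathbb Z^E$.

Let $\mathbf a\mapsto\mathbf a^\flat$ be the projection onto $\ker w$ along $\mathbb Z^E$. Define $\overline{\mathsf s}^{\,\flat}$ by deleting $E$ from $\overline Q$ and using the monomials $\overline M(\mathbf a^\flat)$. Thus each variable $x$ is replaced by $x^\flat=[xy]$, where $y$ is the unique Laurent monomial in the variables at $E$ that cancels the weights of $x$ on the edges $e_3$.

**Lemma 4.1.** *The triple $\overline{\mathsf s}^{\,\flat}$ satisfies (2.1), and its exchange columns have weight zero. The operation $\flat$ commutes with mutation, and $\overline{\mathsf s}_{\lambda^*}^{\,\flat}=\mathsf s_\lambda$. In particular, $\overline{\mathsf s}_\kappa^{\,\flat}$ is a seed of $\mathscr A_\omega(\mathfrak S)$ for every triangulation $\kappa$ of $\mathfrak S^*$.*

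*Proof.* Since $\mathbf b_k$ has weight zero, $\mathbf b_k^\flat=\mathbf b_k$. Since the vertices in $E$ are frozen, $\overline\Pi(\mathbf b_k,\mathbb Z^E)=0$. This proves the first sentence.

The two exponents $\mathbf a,\mathbf a'$ in (2.2) differ by $\mathbf b_k$. Hence $\mathbf a^\flat-\mathbf a$ and $\mathbf a'^\flat-\mathbf a'$ are the same vector $\mathbf c\in\mathbb Z^E$, and $\overline\Pi(\mathbf a,\mathbf c)=\overline\Pi(\mathbf a',\mathbf c)$. Therefore
$$(A_k')^\flat=[A_k'\,\overline M(\mathbf c)]=\overline M(\mathbf a^\flat)+\overline M(\mathbf a'^\flat).$$
This is the exchange relation of $\overline{\mathsf s}^{\,\flat}$. Deleting frozen vertices also commutes with matrix mutation.

Webs in $\iota(\mathfrak S)$ have weight zero on every $e_3$. So $A_v=\overline g_v^{\,\flat}$ by Theorem 2.1(c). The last assertion follows from Theorem 2.1(b). ∎

### 4.2. The quadrilateral of an essential arc

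Let $v\notin E$ be a small vertex of a triangulation of $\mathfrak S^*$. Whenever a leg of $\overline g_v$ with $m$ edges runs to a new puncture $p_e$, stop it on $e_2$, just before $p_e$, and give it the states $[1,m]$. The result is a web $W_v$ in $\iota(\mathfrak S)$.

**Lemma 4.2.** *If at most one leg runs to a new puncture, then $\overline g_v^{\,\flat}\doteq W_v$. At $t=1$, this holds for every $v$.*

*Proof.* Suppose that one leg, with $m$ edges, runs to $p_e$. Lower it beneath the rest of the web and cut its edges at $e_2$, using (K1). We obtain a sum over $s_1,\dots,s_m$, with coefficients $\pm t^{\bullet}$. Each term is the shortened web, with states $\bar s_1,\dots,\bar s_m$, times $m$ corner arcs at $p_e$ with states $(s_l,n-m+l)$.

A term vanishes if some $s_l<n-m+l$, because it then contains a bad arc. By (K2), it also vanishes if two of the $s_l$ agree. The only remaining term has $s_l=n-m+l$ for all $l$. By Theorem 2.1(a), $\overline g_v$ is therefore $W_v$ times a variable at $E$, up to $\doteq$. Since $W_v$ has weight zero on the edges $e_3$, we get $\overline g_v^{\,\flat}\doteq W_v$.

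At $t=1$, heights play no role. The same computation then removes the legs one at a time, beginning with those nearest to the punctures. ∎

Let $a$ be an essential arc from $e$ to $f$. A neighbourhood of $e_2\cup\iota(a)\cup f_2$ is an ideal quadrilateral in $\mathfrak S^*$. Its corners $o_e,p_e,o_f,p_f$ are distinct. Choose a triangulation $\kappa$ containing its sides and its diagonal $o_eo_f$.

Let $\mathsf s_a$ be the sub-seed of $\overline{\mathsf s}_\kappa^{\,\flat}$ on the small vertices of this quadrilateral that are not in $E$. Its mutable vertices are those in the interior of the quadrilateral.

**Lemma 4.3.** *For the minors of $a$, the seed $\mathsf s_a$ is adapted to a chain.*

*Proof.* Let $v\notin E$ lie in the triangle $o_fo_ep_e$, with $i$, $j$ and $k$ edges running to these three corners. Then $W_v$ has states $[n-i+1,n]$ on $f_2$ and states $[1,k]\cup[n-j+1,n]$ on $e_2$. Lemma 4.2 and (K3) give
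$$\overline g_v^{\,\flat}=\Delta_{[j+1,j+i],\,[n-i+1,n]}(a)\tag{4.1}$$
up to a factor $\pm t^m$. Both sides are reflection invariant, so $m=0$. The computation takes place in a neighbourhood of $a$ and the two attached triangles. Hence the sign is the same as for the bigon, where it is $+$ by [LY, Lemma 4.13 and Equation (240)].

Apply (4.1) to $a^{-1}$. By (K3), the variables in the other triangle are
$$\Delta_{[i+1,n],\,[1,k]\cup[n-j+1,n]}(a).\tag{4.2}$$

Now form a chain in two halves, writing permutations as words.

- First keep the column permutation at $w_0$. Take the row permutation from $1$ to $w_0$ by moving the letters $2,3,\dots,n$ to the front in turn. Its prefixes run through all intervals, which gives the chambers (4.1).
- Then keep the row permutation at $w_0$. Take the column permutation from $w_0$ to $1$ by reversing the process that moves $n-1,n-2,\dots,1$ to the back in turn. Its prefixes run through all complements of intervals, which gives the chambers (4.2).

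The frozen vertices are those with $j=0$, and they give the corner minors. The columns are nonzero with entries in $\{0,\pm1\}$, so they are primitive. They have weight zero by Lemma 4.1, because the weights of $\Delta_{I,J}(a)$ on $e_2$ and $f_2$ are $\varepsilon_I$ and $-w_0\varepsilon_J$. ∎

### 4.3. The inclusion of $\mathscr S_\omega(\mathfrak S)$ into $\mathscr A_\omega(\mathfrak S)$

**Theorem 4.4.** *The minors of size $1,\dots,n-1$ of every essential arc are cluster variables. We have $\mathscr S_\omega(\mathfrak S)\subset\mathscr A_\omega(\mathfrak S)\subset\mathscr U_\omega(\mathfrak S)$, and (1.1) commutes.*

*Proof.* The first assertion follows from Lemmas 4.1 and 4.3 and Proposition 3.2.

Next we show that there is a saturated system of essential arcs. Any saturated system is a graph whose vertices are the boundary edges. On each component of $\mathfrak S$, this graph is connected and has at least two vertices. If it has a loop, then some end of a loop is adjacent, on a boundary edge, to an end of an essential arc. Slide the first end along that arc. The system remains saturated and has one loop fewer. Repeating this removes all loops.

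By (K5), $\mathscr S_\omega(\mathfrak S)$ is therefore generated by cluster variables. The second inclusion is (C1).

Finally, $\mathscr A^{\rm qc}_\omega(\mathfrak S^*)$ is obtained from $\mathscr A_\omega(\mathfrak S)$ by adjoining the variables at $E$ as isolated frozen variables and inverting all frozen variables. The quasi-isomorphism in (1.1) is the identity on the initial variables. By Lemma 4.1, $\mathscr A^{\rm qc}_\omega(\mathfrak S^*)=\overline{\mathscr A}_\omega(\mathfrak S^*)$. So every arrow in (1.1) is an inclusion of subalgebras of ${\rm Frac}\,\widetilde{\mathscr S}_\omega(\mathfrak S^*)$, and the diagram commutes. ∎

## 5. The equality $\mathscr S_\omega(\mathfrak S)=\mathscr A_\omega(\mathfrak S)=\mathscr U_\omega(\mathfrak S)$

In this section we write $\mathscr S=\mathscr S_\omega(\mathfrak S)$. For $x\in\mathbb T$, let $\underline x$ be its value at $t=1$. Fix a saturated system of $r$ essential arcs, and call their stated versions the *generators*.

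### 5.1. The classical case

By (K5), the specialization of $\mathscr S$ at $t=1$ over $\mathbb Q$ is $\mathcal O=\mathbb Q[{\rm SL}_n^r]$. This is a unique factorization domain.

**Lemma 5.1.** *Let $h$ be a Laurent polynomial over $\mathbb Q$ in every classical cluster. Suppose that its frozen exponents in the initial cluster are nonnegative. Then $h\in\mathcal O$.*

*Proof.* All variables in this proof are specialized at $t=1$. By Theorem 4.4, $\mathcal O$ lies in the classical upper cluster algebra.

A Laurent monomial in a cluster can lie in $\mathcal O$ only if its exponents are nonnegative. For frozen exponents this is (C1). For the exponent at a mutable vertex $k$, apply (C1) in the seed mutated at $k$. Now let $x\in\mathcal O$ be a cluster variable. Any factor of $x$ in $\mathcal O$ is a unit in the Laurent ring of a cluster containing $x$, so it is a scalar multiple of a Laurent monomial. Hence $x$ is irreducible, and therefore prime, in $\mathcal O$.

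Write $h=h_1/h_2$ in lowest terms, and suppose that $h_2$ is not a unit. The initial variables lie in $\mathcal O$, so $h_2$ is divisible by a mutable initial variable $A_v$. The web $\overline g_v$ has a leg to at most one new puncture. So we can choose a boundary edge $e$, in the component of $v$, such that $\overline g_v$ has no leg to $p_e$.

On this component of $\mathfrak S^*$, take a maximal system of disjoint interior ideal arcs that each have an endpoint at $p_e$. Every complementary region has a corner at $p_e$, so by maximality it is a triangle. Together with $\lambda^*$ on the other components, this gives a triangulation $\kappa$.

By Lemma 4.2, all variables of $\overline{\mathsf s}_\kappa^{\,\flat}$ lie in $\mathcal O$, so they are prime. Since $h$ is Laurent in them, $A_v$ is a scalar multiple of one of them, say $\overline g_{v'}^{\,\flat}$. The variables that are frozen or lie on other components are initial variables different from $A_v$. So $v'$ is mutable and lies in the component of $e$. By the choice of $\kappa$, the web $\overline g_{v'}$ has a leg to $p_e$.

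We now have $\overline g_v=c\,y\,\overline g_{v'}$, where $c\in\mathbb Q^\times$ and $y$ is a Laurent monomial in the variables at $E$. Apply (C1) in $\overline{\mathsf s}_\kappa$ and in $\overline{\mathsf s}_{\lambda^*}$. It shows that both $y$ and $y^{-1}$ have nonnegative exponents, so $y=1$. But $\overline g_v$ has weight zero on $e_3$, whereas the weight of $\overline g_{v'}$ there is a nonempty sum of basis elements $\eta_m$. This is a contradiction. ∎

### 5.2. The degree of the initial variables

Let $F_d\subset\mathscr S$ be the span of the products of at most $d$ generators. By (K1), the isomorphism in (K5) identifies $F_d$ with the part of total degree at most $d$ in $\mathcal O_q({\rm SL}_n)^{\otimes r}$. The ordered-monomial basis of $\mathcal O_q({\rm SL}_n)$ (see [LY, §3]) then shows that each $F_d/F_{d-1}$ is free of finite rank.

At $t=1$, over any field $\Bbbk$, the associated graded ring is
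$$\big(\Bbbk[{\rm Mat}_n]/(\det)\big)^{\otimes r}.\tag{5.1}$$
This is a domain, because $\det$ is absolutely irreducible. In particular, the degree on $\mathcal O$ is additive.

**Lemma 5.2.** *If $\underline{A_v}$ has degree $D$, then $A_v\in F_D$.*

*Proof.* Let $p\nmid2n$ be a prime, and let $\zeta$ be a primitive $p$-th root of unity. A subscript $\zeta$ denotes base change to $\mathbb Z[\zeta]$ with $t\mapsto\zeta$. By (2.1), there is an injective ring homomorphism
$$\Phi\colon\underline{\mathbb T}\to\mathbb T_\zeta,\qquad \underline{M(\mathbf a)}\mapsto M(p\mathbf a)=M(\mathbf a)^p.$$

We claim that $\Phi(\underline x)=x^p$ for every cluster variable $x$. Suppose that this holds in some seed. Its variables are then nonzero in the domain $\mathbb T_\zeta$, so (2.2) holds in ${\rm Frac}\,\mathbb T_\zeta$. By (2.1), the two terms of (2.2) commute up to $\zeta^{\pm4n^2}$, which is a primitive $p$-th root of unity. By the quantum binomial theorem, the $p$-th power of their sum is the sum of their $p$-th powers. This proves the claim for the adjacent seeds, and hence for all seeds.

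Write $\underline{A_v}=P(\underline{x_1},\dots,\underline{x_N})$, where $P$ is an integer polynomial of degree $D$ and the $x_i$ are the generators. The $x_i$ are cluster variables by Theorem 4.4. Applying $\Phi$ gives
$$A_v^p=P(x_1^p,\dots,x_N^p)\in(F_{pD})_\zeta.$$
This identity holds in $\mathscr S_\zeta$, because $\mathscr S_\zeta$ embeds in $\mathbb T_\zeta$.

The ring ${\rm gr}\,\mathscr S_\zeta$ is free over $\mathbb Z[\zeta]$. Its reduction modulo $1-\zeta$ is (5.1) with $\Bbbk=\mathbb F_p$, so it is itself a domain. Therefore $A_v\in(F_D)_\zeta$. The coordinates of $A_v$ in the free module $\mathscr S/F_D$ thus vanish at infinitely many roots of unity. Hence they are zero. ∎

### 5.3. Lifting the classical equality

**Theorem 5.3.** *We have $\mathscr S=\mathscr U^{\rm fr}_\omega(\mathfrak S)\cap\mathbb T^f(\mathsf s_\lambda)$. Consequently, Theorem 1.2(a) holds.*

*Proof.* Let $U$ denote the right-hand side. By Theorem 4.4,
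$$\mathscr S\subset\mathscr A_\omega(\mathfrak S)\subset\mathscr U_\omega(\mathfrak S)\subset U.$$
We make two observations.

First, $\mathbb T/\mathscr S$ is torsion-free over $R$. Indeed, $\mathscr S/\pi\mathscr S\to\mathbb T/\pi\mathbb T$ is injective for every prime element $\pi\in R$, by Theorem 2.1(c). It follows that every $\mathbb T/F_d$ is torsion-free as well.

Second, let $y\in U$. In any seed, $y$ times a suitable monomial is a polynomial in the variables of that seed. This is an identity in $\mathbb T$, so we may set $t=1$ in it. Hence $\underline y$ is Laurent in every classical cluster, and $\underline y\in\mathcal O$ by Lemma 5.1. If $\underline y=0$, then all coefficients of these polynomials vanish at $t=1$. In that case $y/(t-1)\in U$.

Now let $x\in U$. Choose a monomial $m$ in the $A_v$ with $xm\in\mathscr S$, and put $D=\deg\underline m$. By Lemma 5.2, $m\in F_D$. Choose $d\geq0$ with $xm\in F_{d+D}$, and set
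$$N=\{y\in U\mid ym\in F_{d+D}\}.$$
This $R$-module contains $x$ and $F_d$. It embeds in $F_{d+D}$, so it is finitely generated.

Let $y\in N$. Then $\underline y\in\mathcal O$, and $\deg\underline y\le d$ because degree is additive. So there are an integer $c\ne0$ and an element $z\in F_d$ with $c\underline y=\underline z$. By the two observations,
$$(cy-z)/(t-1)\in N.$$
Thus, after localizing $R$ at the prime ideal $(t-1)$, the module $N/F_d$ equals $(t-1)(N/F_d)$. By Nakayama's lemma this localization vanishes, so $N/F_d$ is a torsion module. Since $\mathbb T/F_d$ is torsion-free, $x\in F_d$. Hence $U=\mathscr S$.

Every element of $\mathscr U^{\rm fr}_\omega(\mathfrak S)$ lies in $U$ after multiplication by a frozen monomial. This gives the localized equalities. ∎

### 5.4. Projected skein algebras and polygons

**Corollary 5.4.** *If $\mathfrak S$ is triangulable, then $\overline{\mathscr U}_\omega(\mathfrak S)\subset\widetilde{\mathscr S}_\omega(\mathfrak S)$. Consequently, Theorem 1.2(b) holds.*

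*Proof.* For $v$ in $\mathfrak S$, the projection $\mathscr S\to\widetilde{\mathscr S}_\omega(\mathfrak S)$ sends $A_v$ to the variable of $\overline{\mathsf s}_\lambda$ at $v$. So the two families have the same commutation relations. They also have the same exchange columns at the vertices interior to $\mathfrak S$. We may therefore regard $\overline{\mathsf s}_\lambda$ as a sub-seed of $\mathsf s_\lambda$.

Let $x\in\overline{\mathscr U}_\omega(\mathfrak S)$. Choose a monomial $y$ in the variables on $\partial\mathfrak S$ such that $xy$ contains no negative power of these variables. Then $xy\in\mathbb T(\mu_k\mathsf s_\lambda)$ for every mutable $k$. For $k$ interior to $\mathfrak S$, this holds because $x\in\overline{\mathscr U}_\omega(\mathfrak S)$. For the other $k$, it holds because $xy$ is polynomial in $A_k$.

Moreover, $xy$ involves no frozen variable of $\mathsf s_\lambda$. By (C2) and Theorem 5.3, $xy\in\mathscr S$. Clearing denominators shows that its projection is the same Laurent polynomial in the variables of $\overline{\mathsf s}_\lambda$. Since $y$ is invertible in $\widetilde{\mathscr S}_\omega(\mathfrak S)$, we obtain $x\in\widetilde{\mathscr S}_\omega(\mathfrak S)$.

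Finally, $\widetilde{\mathscr S}_\omega(\mathfrak S)\subset\overline{\mathscr A}_\omega(\mathfrak S)$ by [HW1, Theorem 1.2], and $\overline{\mathscr A}_\omega(\mathfrak S)\subset\overline{\mathscr U}_\omega(\mathfrak S)$ by (C1). The statement for polygons follows from Theorem 2.1(a). ∎

**Remark 5.5.** The rotation-invariant positive bases for polygons in [CHW] follow from these equalities as they do there. The theta basis of [DM] depends only on the mutation class, and a rotation permutes the seeds of the triangulations. We do not revisit the web description of the dual canonical basis of $\mathcal O_q({\rm SL}_3)$ in [CHW, §6].

## References

[BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005).

[CHW] P. Cao, M. Huang, Z. Wang, *Quantum cluster algebra realization for stated ${\rm SL}_n$-skein algebras and rotation-invariant bases for polygons*, arXiv:2605.12114.

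[DM] B. Davison, T. Mandel, *Strong positivity for quantum theta bases of quantum cluster algebras*, Invent. Math. 226 (2021).

[FG] V. Fock, A. Goncharov, *Cluster ensembles, quantization and the dilogarithm*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[Fr] C. Fraser, *Quasi-homomorphisms of cluster algebras*, Adv. Appl. Math. 81 (2016).

[FZ] S. Fomin, A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999).

[GLS1] C. Geiss, B. Leclerc, J. Schröer, *Factorial cluster algebras*, Doc. Math. 18 (2013).

[GLS2] C. Geiss, B. Leclerc, J. Schröer, *Quantum cluster algebras and their specializations*, J. Algebra 558 (2020).

[GY] K. Goodearl, M. Yakimov, *Quantum cluster algebra structures on quantum nilpotent algebras*, Mem. Amer. Math. Soc. 247 (2017).

[HW1] M. Huang, Z. Wang, *Quantum cluster realization for projected stated ${\rm SL}_n$-skein algebras*, arXiv:2509.25938.

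[HW2] M. Huang, Z. Wang, *Categorification of the reduced stated ${\rm SL}_n$-skein algebras of polygons*, arXiv:2611.26922.

[IO] T. Ishibashi, H. Oya, *Algebraic study of quantum configuration spaces of decorated flags*, arXiv:2609.02509.

[IOS] T. Ishibashi, H. Oya, L. Shen, *$\mathscr A=\mathscr U$ for cluster algebras from moduli spaces of $G$-local systems*, Adv. Math. 431 (2023).

[IY] T. Ishibashi, W. Yuasa, *Skein and cluster algebras of unpunctured surfaces for $\mathfrak{sl}_3$*, Math. Z. 303 (2023).

[KL] D. Krob, B. Leclerc, *Minor identities for quasi-determinants and quantum determinants*, Comm. Math. Phys. 169 (1995).

[LS] T. T. Q. Lê, A. Sikora, *Stated ${\rm SL}(n)$-skein modules and algebras*, J. Topol. 17 (2024).

[LY] T. T. Q. Lê, T. Yu, *Quantum traces for ${\rm SL}_n$-skein algebras*, arXiv:2303.08082.

[Mu] G. Muller, *Skein and cluster algebras of marked surfaces*, Quantum Topol. 7 (2016).

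[NTY] B. Nguyen, K. Trampel, M. Yakimov, *Root of unity quantum cluster algebras and discriminants*, preprint (2020).

[OQY] H. Oya, F. Qin, M. Yakimov, *Integral cluster structures on quantized coordinate rings*, arXiv:2512.05228.

[QY] F. Qin, M. Yakimov, *Partially compactified quantum cluster structures on simple algebraic groups and the full Berenstein–Zelevinsky conjecture*, arXiv:2504.05134.
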